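\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[colorlinks, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\KZ}{K_0(\mathrm{Var}_k)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Piecewise extension of birational self-maps]{Piecewise extension of birational self-maps in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

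\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic, a finite field or a real closed field. We show that isomorphic open subsets of a $k$-variety of dimension at most 3 have piecewise isomorphic complements. The bound 3 is optimal over each of these fields. We also obtain the conclusion for every complex fourfold whose maximal rationally connected fibration has a base of dimension at least 2.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gromov}, \textsc{Gromov} asks to what extent a subvariety is determined by its complement. \textsc{Lamy} and \textsc{Sebag} \cite{LaSe} put the problem in the following form.

\begin{quest}\label{Q}
Let $X$ be a variety over a field $k$, and let $f\colon X\dasharrow X$ be a birational map restricting to an isomorphism $U\to V$ of dense open subsets. Are $X\setminus U$ and $X\setminus V$ piecewise isomorphic?
\end{quest}

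Two varieties are \emph{piecewise isomorphic} if they can be cut into finitely many locally closed pieces that are isomorphic in pairs. So the question is whether $f$ extends to a piecewise automorphism of $X$. The two complements have the same class in the Grothendieck ring $\KZ$, and \textsc{Larsen} and \textsc{Lunts} \cite{LL} asked whether this alone suffices. \textsc{Borisov} \cite{Bor} showed that both answers are negative in large dimension.\\

Lamy and Sebag answer Question \ref{Q} positively for smooth projective complex threefolds with $h^{1,0}=h^{3,0}=0$. The strongest result we know of since then is due to \textsc{Lin} and \textsc{Shinder} \cite[Theorem 1.1]{LS2}. It yields a positive answer for all threefolds over an algebraically closed field of characteristic zero. Both proofs depend on the Weak Factorization Theorem and on Hodge theory. We remove the assumption on the characteristic, and we also treat finite and real closed fields (see Theorem \ref{main} for a stronger statement).

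\begin{mainthm}
Let $k$ be an algebraically closed field of arbitrary characteristic, a finite field or a real closed field. Let $X$ be a $k$-variety of dimension at most 3, possibly singular, reducible or non-proper. If $U,V$ are isomorphic open subvarieties of $X$, then $X\setminus U$ and $X\setminus V$ are piecewise isomorphic.
\end{mainthm}

By constructions of Lin and Shinder, the statement fails in dimension 4 over each of these fields, and in dimension 3 over $\Q$ (see \S\ref{EXPLE}). We prove two further results. Over any perfect field, the geometrically irrational surfaces contracted by a birational self-map of a smooth projective threefold match those contracted by its inverse, up to twisting curves of genus one (Theorem \ref{positive genus}). Over an algebraically closed field of characteristic zero, Question \ref{Q} has a positive answer for every integral fourfold whose maximal rationally connected (MRC) fibration has a base of dimension at least 2 (Theorem \ref{four}). This bound is optimal too.\\

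The Main Theorem rests on four ingredients.
\begin{enumerate}[$a$)]
\item A positivity property of the intersection form on $H^3$ of a uniruled threefold, valid in every characteristic (Proposition \ref{positivity}). It replaces the Hodge--Riemann relations.
\item A substitute for weak factorization. We prove inequalities for all birational morphisms of smooth projective threefolds, and additivity forces them to be equalities (Propositions \ref{curves} and \ref{blocks}).
\item The unique decomposition of definite lattices, which handles threefolds fibered over an irrational curve (Proposition \ref{surfaces}).
\item The finiteness of the set of contractible divisors on a non-uniruled variety (Lemma \ref{persistent}).
\end{enumerate}

Sections \ref{PAG} and \ref{JI} develop these tools. Section \ref{MAIN} reviews earlier work and proves the Main Theorem and the result on fourfolds. Section \ref{EXPLE} contains examples, and Section \ref{COM} lists what we leave open.

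\section{Conventions}

The field $k$ is perfect, with algebraic closure $\bar k$ and Galois group $G$. We say that $k$ satisfies $(\ast)$ if it is algebraically closed, real closed, or algebraic over a finite field. In that case $G$ is procyclic, so a finite $G$-set is determined by its permutation character.\\

A \emph{variety} is a reduced separated $k$-scheme of finite type, and locally closed subsets carry their reduced structure. We write $\bar X=X\otimes_k\bar k$. Smooth projective varieties are assumed connected, but not geometrically connected. The \emph{genus} of a smooth projective curve $C$ is that of a component of $\bar C$. A smooth projective variety $X$ is \emph{uniruled} if each component of $\bar X$ is dominated, possibly inseparably, by a product $S\times\PP^1$ of the same dimension. The \emph{exceptional divisors} of a birational morphism are the prime divisors that it contracts.\\

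We fix a prime $\ell$ invertible in $k$, set $H^i(X)=H^i_{\text{\'et}}(\bar X,\Q_\ell)$, and omit Tate twists. The class of the affine line is denoted by $\LL$.

\section{Birational and piecewise geometry}
\label{PAG}

\subsection{Towers of blow-ups}

We call \emph{tower} a composite of blow-ups of smooth projective varieties along smooth connected centers of codimension at least 2.

\begin{theo}[{\cite{Abh,CP}; see also \cite[\S2.4]{BW}}]\label{resolution}
Every integral variety of dimension at most 3 is birational to a smooth projective one. Every rational map from a smooth projective threefold to a projective variety becomes a morphism after composition with a suitable tower.
\end{theo}

Let $q\colon Z\to X$ be a birational morphism of smooth projective threefolds. Applying the theorem to $q^{-1}$, we get a birational morphism $w\colon W\to Z$ such that $qw$ is a tower. We call $w$ a \emph{completion} of $q$. This device appears in the proofs of the Clemens--Griffiths criterion \cite{CG,Murre,BW}.

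It shows that $q^*$ is bijective on $H^1$. It also shows that each exceptional divisor $E$ of $q$ is birational to $\PP^1\times C_E$ for some smooth projective curve $C_E$. We call the genus of $C_E$ the \emph{genus} of $E$. When it is positive, $E$ determines $C_E$, by L\"uroth's theorem.

The next lemma is a form of the birational invariance of $R$-equivalence \cite{CTS}.

\begin{lemm}\label{chains}
Let $q\colon Z\to X$ be as above, and let $L$ be a field containing $k$. The map $Z(L)\to X(L)$ is onto. Two points with the same image are joined by a chain of morphisms from $\PP^1_L$ to the corresponding fiber of $q$, linked at $L$-points.
\end{lemm}

\begin{proof}
The fibers of a single blow-up are projective spaces, so the statement holds in that case. Moreover every morphism from $\PP^1_L$ lifts through the blow-up, because its generic point does. The case of a tower follows by induction.

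In general, choose a completion $w$. Surjectivity for $qw$ implies surjectivity for $q$. This applies to every birational morphism, hence to $w$. Two points of a fiber of $q$ can therefore be lifted to $W(L)$ and joined there, and we take the image of that chain.
\end{proof}

\subsection{Truncated Grothendieck groups}

We use the formalism of \cite[\S2]{LS1}; see also \cite{Zak}. Let $K^{\le n}$ be the abelian group generated by the varieties of dimension at most $n$, modulo the scissor relations among them. The homomorphism $\tp_n$ on $K^{\le n}$ sends a variety to the formal sum of the birational classes of its $n$-dimensional components.

Let $f\colon X\dasharrow Y$ be a birational map of integral $n$-folds, inducing an isomorphism $U\to V$ of dense open subsets. Set
$$
\tc(f)=[Y\setminus V]-[X\setminus U]\in K^{\le n-1},\qquad c(f)=\tp_{n-1}(\tc(f)).
$$
Shrinking $U$ does not change $\tc(f)$, and therefore $\tc(gf)=\tc(g)+\tc(f)$. In particular, the invariants of a self-map are unchanged by birational conjugation. For a birational morphism $q$ of smooth projective varieties, $-c(q)$ is the sum of the classes of the exceptional divisors.

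\begin{lemm}\label{extension}
Let $\mu\colon K^{\le n-1}\to A$ be a group homomorphism. In each birational class $\alpha$ of integral $n$-folds, choose a variety $X_\alpha$ and an element $a_\alpha\in A$. Assume that $\mu(\tc(f))=0$ for every birational self-map $f$ of every $X_\alpha$. Then $\mu$ extends to $K^{\le n}$, with $\mu(X_\alpha)=a_\alpha$.
\end{lemm}

\begin{proof}
For an integral $n$-fold $Y$, pick a birational map $g\colon X_\alpha\dasharrow Y$ and set $\mu(Y)=a_\alpha+\mu(\tc(g))$. This does not depend on $g$, and $\mu(Y)=\mu(U)+\mu(Y\setminus U)$ for every dense open subset $U$.

For any variety $T$ of dimension $n$, choose disjoint irreducible open subsets $U_i$, one in each $n$-dimensional component. Set $\mu(T)=\sum\mu(U_i)+\mu(T\setminus\bigcup U_i)$. By the previous formula, this does not depend on the $U_i$. The scissor relations hold, since each $U_i$ can be chosen inside a given closed subset or inside its complement.
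\end{proof}

\begin{lemm}\label{components}
Let $A,B$ be varieties of dimension at most $d$ with $[A]=[B]$ in $\KZ$. The $G$-sets of $d$-dimensional components of $\bar A$ and $\bar B$ have the same permutation character. In particular $\dim A=\dim B$.
\end{lemm}

\begin{proof}
The equality involves finitely many scissor relations, so it holds over a finitely generated subring $R\subset k$. After localizing, $R$ is normal and the $d$-dimensional geometric components of the fibers form two finite \'etale covers of $\operatorname{Spec}R$. At a closed point of $\operatorname{Spec}R$, the two fibers have the same number of points over each finite extension of the residue field. By the Lang--Weil estimates, every large power of Frobenius fixes as many components on both sides. By periodicity this holds for every power. We conclude by Chebotarev's theorem.
\end{proof}

\subsection{Persistent divisors}

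In this paragraph, $X$ is a smooth projective variety, and we assume that $\dim X\le3$ or $\operatorname{char}k=0$. A prime divisor of $X$ is \emph{persistent} if no birational map from $X$ to a smooth projective variety contracts it. This is a property of the associated valuation of $k(X)$. The following argument is a variant of one of \textsc{Nakayama} \cite[Chapter III]{Nak}.

\begin{lemm}\label{persistent}
If $X$ is not uniruled, all but finitely many of its prime divisors are persistent.
\end{lemm}

\begin{proof}
We may assume $k=\bar k$. Then $K_X$ is pseudo-effective (see \cite{BDPP}, and \cite[Corollary 1.7]{Das} in arbitrary characteristic). Fix an ample divisor $A$. For each rational $t>0$ there is an effective $\Q$-divisor $D\equiv K_X+tA$.

Let $E$ be non-persistent. Choose birational morphisms $q_1\colon Z\to X$ and $q_2\colon Z\to X'$ of smooth projective varieties such that $q_2$ contracts the strict transform of $E$. For a $\Q$-divisor $N$ on $Z$, let $e(N)$ be the coefficient of this strict transform in $N-q_2^*q_{2*}N$. Exceptional divisors are numerically independent, so $e(N)$ only depends on the numerical class of $N$. We have $e(K_Z)\ge1$, and $e(N)\le\operatorname{mult}_EN$ when $N$ is effective. Taking $N=q_1^*D+K_{Z/X}$ gives
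$$
\operatorname{mult}_ED\ \ge\ 1+t\,e(q_1^*A).
$$
So for $t$ small, every effective $D\equiv K_X+tA$ satisfies $\operatorname{mult}_ED\ge1/2$.

Suppose that distinct non-persistent divisors satisfy a relation $\sum a_iE_i\equiv0$ with rational coefficients, normalized so that $a_1>0$ and $|a_i|\le1/2$. For $t$ small, subtracting $\sum a_iE_i$ from an effective $D\equiv K_X+tA$ gives another such divisor. Repeating this indefinitely is absurd. Hence the number of non-persistent divisors is at most the Picard number.
\end{proof}

\begin{coro}\label{nonuniruled}
If $X$ is not uniruled and $q_1,q_2\colon Z\to X$ are birational morphisms from a smooth projective variety, then $c(q_1)=c(q_2)$.
\end{coro}

\begin{proof}
Let $P(X)$ be the sum of the birational classes of the non-persistent divisors of $X$. Then $P(Z)=P(X)-c(q_i)$ for $i=1,2$.
\end{proof}

\subsection{Surfaces over a function field}

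A birational morphism of regular projective surfaces over a field is a composite of blow-ups of closed points \cite[Tag 0C5R]{Stacks}. We call these points its \emph{centers}. The next statement is proved with Sarkisov links in \cite{LSZ} when $F$ is perfect and $\sigma$ is trivial, and in \cite[Theorem 2.2]{LS2} in characteristic zero. We need it for function fields of curves in characteristic $p$, so we give a direct proof.

\begin{prop}\label{surfaces}
Let $F$ be a field containing $k$, either of characteristic zero, or of characteristic $p$ with $[F:F^p]\le p$. Let $S,S'$ be regular projective geometrically irreducible surfaces over $F$. Let $q_1,q_2\colon S'\to S$ be birational morphisms, where $q_1$ is $F$-linear and $q_2$ is semilinear for a $k$-automorphism $\sigma$ of $F$. Then there is a bijection between the centers of $q_1$ and those of $q_2$ under which the residue fields are $k$-isomorphic.
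\end{prop}

\begin{proof}
Let $F^s$ be a separable closure of $F$, with Galois group $\Gamma$. Let $N(S)$ be the lattice of divisors on $S_{F^s}$ modulo numerical equivalence. Let $N_0(S)$ be the orthogonal complement of $N(S)^\Gamma$. Since $N(S)^\Gamma$ contains an ample class, $N_0(S)$ is negative definite by the Hodge index theorem. By the theorem of Eichler and Kneser \cite[105:1]{OM}, $N_0(S)$ is an orthogonal sum of indecomposable sublattices, and these sublattices are unique.

To a finite extension $L/F$ we attach the $\Gamma$-set $\Omega_L$ of its $F$-embeddings in $\bar F$, and its inseparable degree $d_L$. These data determine $L/F$. Indeed $\Omega_L$ determines the maximal separable subextension $L_s$, and $L=L_s^{1/d_L}$ by the assumption on $F$.

Let $I_L$ be the lattice $\Z^{\Omega_L}$, with the standard form multiplied by $-d_L$. Let $A_L\subset I_L$ consist of the vectors whose coordinates sum to zero. Blowing up a point with residue field $L$ replaces $N(S)$ by $N(S)\perp I_L$, and $N_0(S)$ by $N_0(S)\perp A_L$.

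If $|\Omega_L|\ge2$, then $A_L$ is a rescaled root lattice of type $A$, so it is indecomposable. Its minimum gives $d_L$. Every isometry $A_L\to A_{L'}$ is induced, up to sign, by a bijection $\Omega_L\to\Omega_{L'}$. This bijection is $\Gamma$-equivariant if the isometry is, because the symmetric group acts faithfully on $A_L$. Thus the $\Gamma$-lattice $A_L$ determines $L/F$.

We now define integers $\nu_L(S)$, indexed by the isomorphism classes of finite extensions $L/F$, in three steps.
\begin{enumerate}[$a$)]
\item If $|\Omega_L|\ge2$, let $\nu_L(S)$ be the number of indecomposable summands of $N_0(S)$ that are $\Gamma$-stable and $\Gamma$-isometric to $A_L$.
\item Let $L/F$ be purely inseparable of degree $d>1$. Write $N(S)^\vee/N(S)$ as a sum of cyclic groups of prime power order, and let $m_d$ be the number of those of order $d$. Set $\nu_L(S)=m_d-\sum|\Omega_{L'}|\,\nu_{L'}(S)$, the sum being over the $L'$ with $d_{L'}=d$ and $|\Omega_{L'}|\ge2$.
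\item Set $\nu_F(S)=\operatorname{rk}N(S)^\Gamma-\sum_{L\ne F}\nu_L(S)$.
\end{enumerate}
Almost all of these integers vanish. Blowing up a point with residue field $L$ adds 1 to $\nu_L$ and leaves the others unchanged.

Consider $M(S)=\sum\nu_L(S)[L]$ in the free abelian group on the $k$-isomorphism classes of fields. Twisting the $F$-structure of $S$ by $\sigma$ twists the $F$-structure of each $L$ in the same way, so it does not change $M(S)$. Hence, for $i=1,2$, the classes of the residue fields of the centers of $q_i$ sum to $M(S')-M(S)$.
\end{proof}

\subsection{Curves in the exceptional locus}

In characteristic zero, the Larsen--Lunts measure controls the one-dimensional strata of the exceptional loci. We construct a replacement.

Fix a smooth projective curve $C$ of positive genus. Let $\lambda_C\colon K^{\le1}\to\Z$ count the components birational to $C$. If $g$ is a birational map of smooth projective surfaces, then $\tc(g)$ is a combination of affine lines over finite extensions of $k$, so $\lambda_C(\tc(g))=0$. By Lemma \ref{extension}, we can extend $\lambda_C$ to $K^{\le2}$ so that, for every smooth projective surface $S$,
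$$
\lambda_C(S)=\begin{cases}1&\text{if $S$ is birational to $\PP^1\times C$,}\\0&\text{otherwise.}\end{cases}
$$

\begin{prop}\label{curves}
For every birational morphism $q\colon Z\to X$ of smooth projective threefolds, $\lambda_C(\tc(q))=0$.
\end{prop}

\begin{proof}
The center and the exceptional divisor of a blow-up have the same value under $\lambda_C$, so the statement holds for towers. If $w$ is a completion of $q$, we get $\lambda_C(\tc(q))+\lambda_C(\tc(w))=0$. It is therefore enough to prove that $\lambda_C(\tc(q))\ge0$ for all $q$.

Let $L=k(C)$. For a projective variety $T$, let $\Phi(T)$ be the vector space of functions $T(L)\to\Q$ which
\begin{enumerate}[(i)]
\item are invariant under $\operatorname{Aut}(L/k)$;
\item vanish on $T(L_0)$ for every field $L_0$ with $k\subset L_0\subsetneq L$;
\item are constant on the image of $\PP^1(L)$ under every $k$-morphism $\PP^1_L\to T$.
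\end{enumerate}
This space is contravariant in $T$.

Suppose that $\dim T\le1$. The $L$-points not covered by (ii) are the isomorphisms of $L$ with the function field of a component. There is one $\operatorname{Aut}(L/k)$-orbit of them for each component birational to $C$. A morphism $\PP^1_L\to T$ through such a point factors through $C$, so it is constant over $L$. Thus (iii) follows from (ii), and $\dim\Phi(T)=\lambda_C(T)$.

A smooth projective surface $S$ birational to $\PP^1\times C$ has a morphism to $C$ with a section, so $\Phi(C)$ injects into $\Phi(S)$. Hence $\dim\Phi(S)\ge\lambda_C(S)$ for all smooth projective surfaces.

Now let $\Delta\subset X$ be the indeterminacy locus of $q^{-1}$, and let $T=q^{-1}(\Delta)$. Then $\dim\Delta\le1$ and $\tc(q)=[\Delta]-[T]$. By Lemma \ref{chains}, every function in $\Phi(T)$ descends to $\Delta(L)$. The descended function satisfies (i). It satisfies (ii) because $T(L_0)\to\Delta(L_0)$ is onto. So $\dim\Phi(T)\le\lambda_C(\Delta)$.

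Let $\tilde T\to T$ be the disjoint union of resolutions of the two-dimensional components of $T$. It is an isomorphism outside a closed subset $\Sigma\subset T$ of dimension at most 1, whose preimage we denote by $\tilde\Sigma$. Functions in $\Phi(\tilde T)$ and $\Phi(\Sigma)$ that agree on $\tilde\Sigma(L)$ glue to a function on $T(L)$ satisfying (i) and (ii). It satisfies (iii), since a morphism $\PP^1_L\to T$ either lands in $\Sigma$ or lifts to $\tilde T$. So the kernel of $\Phi(\tilde T)\oplus\Phi(\Sigma)\to\Phi(\tilde\Sigma)$ injects into $\Phi(T)$, and
$$
\lambda_C(\Delta)\ \ge\ \dim\Phi(T)\ \ge\ \lambda_C(\tilde T)+\lambda_C(\Sigma)-\lambda_C(\tilde\Sigma)\ =\ \lambda_C(T).
$$
This is the required inequality.
\end{proof}

\section{Jacobians}
\label{JI}

Following \cite{CG}, the proof of \cite{LaSe} counts the Jacobians of curves among the factors of a principally polarized intermediate Jacobian. In positive characteristic, \textsc{Benoist} and \textsc{Wittenberg} construct this polarization for geometrically rational threefolds, and leave open the rationally chain connected case \cite[\S2.3]{BW}. We count the factors directly, without constructing an intermediate Jacobian.

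\subsection{Jacobians of curves}

Let $C,C'$ be smooth projective curves. We identify $H^1(C)$ with the rational Tate module of $J(C)=\operatorname{Pic}^0_{C/k}$. A divisor on $C\times C'$ induces a homomorphism $u\colon J(C)\to J(C')$. The transposed divisor induces the adjoint $u^\dagger$ for the canonical principal polarizations, which is also the adjoint for the cup products.

The characteristic polynomial of an endomorphism of $J(C)$ on $H^1(C)$ has integer coefficients, and $\Tr(u^\dagger u)>0$ for $u\ne0$. It follows that an endomorphism $a=a^\dagger$ is semisimple with real eigenvalues. We write $a\ge0$ when they are non-negative. This amounts to $\Tr(aP(a)^2)\ge0$ for all polynomials $P$ with integer coefficients. For instance $u^\dagger u\ge0$.

\begin{lemm}\label{idempotent}
Let $a=a^\dagger$ be a $k$-endomorphism of $J(C)$ with $a\ge0$ and $1-a\ge0$. Then $a=0$ or $a=1$.
\end{lemm}

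\begin{proof}
The non-zero eigenvalues of $a$ lie in $(0,1]$ and their product is an integer. So they equal 1, and $a$ is a self-adjoint idempotent. It splits $J(C)$ as a product of principally polarized abelian varieties over $k$. But $J(C)$ is indecomposable over $k$, because $C$ is connected \cite[\S2.1]{BW}.
\end{proof}

We call two curves $C,C'$ of positive genus \emph{partners} if some divisor on $C\times C'$, defined over $k$, induces an isomorphism $u$ with $u^{-1}=u^\dagger$. This is an equivalence relation.

\begin{lemm}\label{partners}
Partners $C,C'$ have the same genus $g$ and, after a suitable identification over $k$, the same field of constants $k'$. If $g=1$, then $C\cong\operatorname{Pic}^m_{C'/k'}$ and $C'\cong\operatorname{Pic}^{m'}_{C/k'}$ for some integers $m,m'$. If $g\ge2$, or if $k$ satisfies $(\ast)$, then $C\cong C'$.
\end{lemm}

\begin{proof}
Over $\bar k$, the isomorphism $u$ matches the indecomposable factors of the two Jacobians. This gives a $G$-equivariant bijection between the components of $\bar C$ and $\bar C'$, that is, an identification of the fields of constants. Restricting the divisor to $C\times_{k'}C'$, we may assume $k'=k$.

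For $g\ge2$, a curve is determined over $k$ by its principally polarized Jacobian \cite{Serre}. For $g=1$, the divisor defines a morphism $C\to\operatorname{Pic}^m_{C'/k}$ with linear part $u$, hence an isomorphism. The situation is symmetric. So if one curve has a rational point, then both do, and both are isomorphic to $J=J(C)$. There is always such a point when $k$ is algebraically closed or algebraic over a finite field.

When $k$ is real closed, it remains to see that $J$ has at most one non-trivial torsor. The group $H^1(k,J)$ is killed by 2, so it is the quotient of $H^1(k,J[2])$ by $J(k)/2J(k)$. If $G$ acts non-trivially on $J[2]$, then $H^1(k,J[2])=0$. Otherwise this group has order 4, and $J(k)\ne2J(k)$ because the Weil pairing forbids $J[4]\subset J(k)$.
\end{proof}

\subsection{Positivity}

Let $X$ be a smooth projective threefold. Denote by $V(C,X)$ the group of linear maps $H^1(C)\to H^3(X)$ induced by elements of $\mathrm{CH}^2(C\times X)$. For $\gamma\in V(C,X)$ and $\gamma'\in V(C',X)$, define $\langle\gamma',\gamma\rangle\colon H^1(C)\to H^1(C')$ by
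$$
\int_{C'}\langle\gamma',\gamma\rangle(x)\cup x'=-\int_X\gamma(x)\cup\gamma'(x').
$$
This map is induced by the divisor class $-{}^t\gamma'\circ\gamma$ on $C\times C'$, so it is a $k$-homomorphism $J(C)\to J(C')$. For $u,u'$ induced by divisors, we have
$$
\langle\gamma,\gamma'\rangle=\langle\gamma',\gamma\rangle^\dagger,\qquad\langle\gamma'u',\gamma u\rangle=u'^\dagger\langle\gamma',\gamma\rangle u.
$$
Thus $Q(\gamma',\gamma)=\Tr\langle\gamma',\gamma\rangle$ is an integral symmetric bilinear form on $V(C,X)$. We write $Q(\gamma)=Q(\gamma,\gamma)$.

Let $q\colon Z\to X$ be the blow-up of a smooth curve $D$, with exceptional divisor $j\colon E\to Z$ and ruling $\rho\colon E\to D$. Set $\epsilon=j_*\rho^*\in V(D,Z)$. The blow-up formula reads
\begin{equation}\label{blowup}
H^3(Z)=q^*H^3(X)\perp\epsilon H^1(D),\qquad\langle\epsilon,\epsilon\rangle=1.
\end{equation}
Blowing up a point does not change $H^3$.\\

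Assume that $X$ is uniruled. Let $a(X)\le2$ be the dimension of the image of the Albanese map of a component of $\bar X$. We call $\gamma\in V(C,X)$ \emph{admissible} if, for all $x\in H^1(C)$ and $y,y'\in H^1(X)$,
$$
\gamma(x)\cup y=0\ \text{ when }a(X)\le1,\qquad\gamma(x)\cup y\cup y'=0\ \text{ when }a(X)=2.
$$
Admissible maps form a subgroup. They remain admissible after composition on the right, and after pull-back or push-forward by a birational morphism.

\begin{prop}\label{positivity}
If $X$ is uniruled and $\gamma\in V(C,X)$ is admissible, then $\langle\gamma,\gamma\rangle\ge0$.
\end{prop}

\begin{proof}
It is enough to prove $Q(\gamma)\ge0$, since we can then apply this to $\gamma P(\langle\gamma,\gamma\rangle)$. The number $Q(\gamma)$ is a sum over the components of $\bar C\times\bar X$, so we may assume $k=\bar k$.

By Theorem \ref{resolution}, there are a smooth projective surface $S$, a tower $Y\to S\times\PP^1$ and a surjective morphism $\pi\colon Y\to X$. Let $s\colon Y\to S$ be the projection. Set $V=V(C,Y)\otimes\Q$ and $\eta=\pi^*\gamma$, so that $Q(\eta)=\deg(\pi)\,Q(\gamma)$. Let $M$ be the finite-dimensional $\Q$-vector space of maps $H^1(C)\to H^1(S)$ induced by $\Q$-divisors on $C\times S$.\\

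\emph{Step 1: a negative definite subspace of $V$ has dimension at most $\dim M$.} Let $\xi\in H^2(Y)$ be the pull-back of the class of a point of $\PP^1$. By \eqref{blowup},
$$
H^3(Y)=\bigl(s^*H^3(S)\oplus(\xi\cup s^*H^1(S))\bigr)\perp\epsilon_1H^1(D_1)\perp\dots\perp\epsilon_rH^1(D_r),
$$
where the $D_i$ are the curves blown up in the tower and $\langle\epsilon_i,\epsilon_i\rangle=1$. The subspace $s^*H^3(S)$ is isotropic, and $s_*$ is the projection to the summand $H^1(S)$. So if $\zeta$ lies in the kernel of $s_*\colon V\to M$, then $\langle\zeta,\zeta\rangle=\sum u_i^\dagger u_i$ with $u_i=\langle\epsilon_i,\zeta\rangle$. Thus $Q\ge0$ on this kernel, which proves the claim.\\

\emph{Step 2: negative classes orthogonal to $\eta$.} For a divisor $D$ on $Y$ and $\delta\in M$, define $D\delta\in V$ by $x\mapsto D\cup s^*\delta(x)$. Suppose that $D\cdot D'$ is represented by an effective $\Q$-cycle $\sum m_iT_i$. Let $\delta_i$ be the restriction of $s^*\delta$ to the normalization of $T_i$. The projection formula gives
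\begin{equation}\label{negative}
Q(D\delta,D'\delta)=-\sum m_i\Tr(\delta_i^\dagger\delta_i)\le0.
\end{equation}

If $a(X)\le1$, let $h_X$ be a very ample class on $X$. If $a(X)=2$, let $h_X$ be the pull-back of a very ample class on the Albanese variety; it is then a sum of products of classes of degree one. In both cases, admissibility gives $\gamma(x)\cup h_X\cup y=0$ for all $y\in H^1(X)$. Set $h=\pi^*h_X$. Taking $y=\pi_*s^*\delta(x')$, we obtain $Q(\eta,h\delta)=0$.

The class $h$ is base point free, so $Q(h\delta)\le0$ by \eqref{negative}. Let $H\subset Y$ be a smooth very ample surface. Since $h$ defines a morphism whose image has dimension at least 2, the class $h|_H$ is nef and big. A multiple of it is therefore the sum of a smooth very ample curve $T_0\subset H$ and an effective divisor. By the weak Lefschetz theorem, $H^1(S)$ injects into $H^1(T_0)$. So \eqref{negative} gives $Q(h\delta,H\delta)<0$ for $\delta\ne0$.\\

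\emph{Step 3: conclusion.} Suppose that $Q(\eta)<0$. For rational $t>0$ and $(z,\delta)\in\Q\oplus M$, Step 2 gives
$$
Q\bigl(z\eta+(h+tH)\delta\bigr)\le z^2Q(\eta)+2t\,Q(h\delta,H\delta)+2tz\,Q(\eta,H\delta)+t^2Q(H\delta).
$$
Extend scalars to $\mathbb{R}$ and substitute $t^{-1/2}\delta$ for $\delta$. As $t\to0$, the right-hand side tends to the negative definite form $z^2Q(\eta)+2Q(h\delta,H\delta)$. So the left-hand side is negative definite on $\Q\oplus M$ for small $t$. This contradicts Step 1.
\end{proof}

\subsection{Blocks and blow-ups}

We still assume that $X$ is uniruled. A \emph{block} of $X$ is a pair $(C,\gamma)$, where $C$ is a smooth projective curve of positive genus and $\gamma\in V(C,X)$ is admissible with $\langle\gamma,\gamma\rangle=1$. We call two blocks \emph{equivalent} if $\langle\gamma',\gamma\rangle\ne0$.

\begin{lemm}\label{dichotomy}
Let $(C,\gamma)$ and $(C',\gamma')$ be blocks with $u=\langle\gamma',\gamma\rangle\ne0$. Then $u$ is an isomorphism with inverse $u^\dagger$. Moreover $\langle\zeta,\gamma\rangle=\langle\zeta,\gamma'\rangle u$ for every curve $C''$ and every admissible $\zeta\in V(C'',X)$.
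\end{lemm}

\begin{proof}
The map $\eta=\gamma-\gamma'u$ is admissible, and $\langle\eta,\eta\rangle=1-u^\dagger u$. Proposition \ref{positivity} and Lemma \ref{idempotent} give $u^\dagger u=1$. By symmetry $uu^\dagger=1$.

Now $Q(\eta)=0$, and $Q$ is positive semi-definite on admissible maps. So $\eta$ is $Q$-orthogonal to all of them. With $v=\langle\zeta,\eta\rangle$, we get $\Tr(v^\dagger v)=Q(\zeta v,\eta)=0$. Hence $v=0$.
\end{proof}

Thus equivalence of blocks is an equivalence relation, and equivalent blocks have partner curves. Let $\cB(X)$ be the set of classes. It is finite, because inequivalent blocks have non-zero, non-degenerate, mutually orthogonal images in $H^3(X)$. The \emph{type} of a class is the curve $C$, taken up to partnership.\\

Let $q\colon Z\to X$ be a birational morphism of smooth projective threefolds. Pull-back preserves $\langle\,,\rangle$, so it gives a type-preserving injection $\cB(X)\to\cB(Z)$. Let $\cB(q)$ be the complement of its image.

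An exceptional divisor $E$ of $q$ is \emph{horizontal} if $a(X)=1$ and the Albanese map is non-constant on the components of $\bar E$. Let $\cE(q)$ be the set of non-horizontal exceptional divisors of positive genus. The \emph{type} of $E\in\cE(q)$ is the curve $C_E$, taken up to partnership.

\begin{prop}\label{blocks}
There is a type-preserving bijection $\cB(q)\to\cE(q)$.
\end{prop}

\begin{proof}
Let $E$ be an exceptional divisor of positive genus. Choose a resolution $\tilde E$, with its morphisms $j\colon\tilde E\to Z$ and $\rho\colon\tilde E\to C_E$, and set $\epsilon_E=j_*\rho^*\in V(C_E,Z)$. For $y\in H^1(Z)$ we can write $j^*y=\rho^*y_E$, and then
$$
\epsilon_E(x)\cup y=j_*\rho^*(x\cup y_E),\qquad\epsilon_E(x)\cup y\cup y'=j_*\rho^*(x\cup y_E\cup y'_E)=0.
$$
The image in $\bar Z$ of a general fiber of $\rho$ has a non-zero class. So the first expression vanishes identically if and only if all the $y_E$ vanish, that is, if and only if the Albanese map is constant on the components of $\bar E$. Hence $\epsilon_E$ is admissible exactly when $E$ is not horizontal.\\

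\emph{Step 1: a single blow-up.} If the center is a point or a curve of genus zero, then $q^*$ and $q_*$ are mutually inverse on $H^3$, and both sets are empty. Let the center be a curve $D$ of positive genus, and let $(C,\gamma)$ be a block of $Z$. Set $u=\langle\epsilon,\gamma\rangle$. By \eqref{blowup},
$$
\gamma=q^*q_*\gamma+\epsilon u,\qquad1=\langle q_*\gamma,q_*\gamma\rangle+u^\dagger u.
$$
By Proposition \ref{positivity} and Lemma \ref{idempotent}, either $u=0$ or $u^\dagger u=1$. In the first case, $\gamma$ is the pull-back of a block of $X$. In the second case, $uu^\dagger$ is a non-zero self-adjoint idempotent, so $uu^\dagger=1$. Then $\epsilon=(\gamma-q^*q_*\gamma)u^\dagger$ is admissible, and $(D,\epsilon)$ is a block equivalent to $(C,\gamma)$.

Conversely, if $\epsilon$ is admissible, it is a block orthogonal to all pull-backs. So $\cB(q)$ is empty if the exceptional divisor is horizontal, and consists of the class of $(D,\epsilon)$ otherwise.\\

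\emph{Step 2: an injection for arbitrary $q$.} Let $w\colon W\to Z$ be a completion of $q$. Each $E\in\cE(qw)$ is created by one blow-up of the tower $qw$. Let $\beta_E$ be the pull-back to $W$ of the block $\epsilon$ of that blow-up. By Step 1, the map $E\mapsto\beta_E$ is a type-preserving bijection $\cE(qw)\to\cB(qw)$. By the projection formula, $\langle\epsilon_E,\beta_E\rangle=1$, where $\epsilon_E$ is computed on $W$.

Let $\gamma$ represent an element of $\cB(q)$. Then $w^*\gamma$ is equivalent to a unique $\beta_E$. Since $\epsilon_E$ is admissible, Lemma \ref{dichotomy} gives $\langle\epsilon_E,w^*\gamma\rangle\ne0$. So the restriction map $H^3(Z)\to H^3(\tilde E)$ is non-zero. It cannot factor through the cohomology of a variety of dimension at most 1, so $w$ does not contract $E$. Sending $\gamma$ to $w(E)$ defines a type-preserving injection $\cB(q)\to\cE(q)$.\\

\emph{Step 3: surjectivity.} Step 2 also applies to $w$, so $|\cB(w)|\le|\cE(w)|$. On the other hand,
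$$
|\cB(q)|+|\cB(w)|=|\cB(qw)|=|\cE(qw)|=|\cE(q)|+|\cE(w)|.
$$
Hence $|\cB(q)|=|\cE(q)|$.
\end{proof}

\subsection{Consequences}

\begin{theo}\label{positive genus}
Let $k$ be any perfect field, and let $q_1,q_2\colon Z\to X$ be birational morphisms of smooth projective threefolds. There is a bijection $E\mapsto E'$ from the exceptional divisors of positive genus of $q_1$ to those of $q_2$ such that $C_E$ and $C_{E'}$ are partners. In particular, $E$ and $E'$ are birational if their genus is at least 2 or if $k$ satisfies $(\ast)$.
\end{theo}

\begin{proof}
If $X$ is not uniruled, apply Corollary \ref{nonuniruled}. Assume that it is uniruled. By Proposition \ref{blocks}, the number of elements of $\cE(q_i)$ of a given type is the number of elements of $\cB(Z)$ of that type minus the same number for $\cB(X)$. This does not depend on $i$.

It remains to match the horizontal divisors, so let $a(X)=1$. The Stein factorizations of the Albanese maps of the components of $\bar X$ are canonical. They descend to a morphism $X\to B$ onto a smooth projective curve of positive genus, and $F=k(B)$ is algebraically closed in $k(X)$. In characteristic $p$ we have $[F:F^p]=p$. In the same way we get $Z\to B_Z$, and each $q_i$ induces a $k$-isomorphism $B_Z\to B$.

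Identify $B_Z$ with $B$ by means of $q_1$. The restrictions of $q_1,q_2$ to the generic fibers then satisfy the assumptions of Proposition \ref{surfaces}. The horizontal exceptional divisors of $q_i$ are those that dominate $B$. They correspond to the centers of the restriction of $q_i$, and $k(C_E)$ is the residue field of the center corresponding to $E$. So Proposition \ref{surfaces} matches them, with isomorphic curves.

The last assertion follows from Lemma \ref{partners}.
\end{proof}

\section{The main theorem}
\label{MAIN}

\subsection{Preliminary results and remarks}

\subsubsection{State of the art}

The earlier results closest to ours are the following.
\begin{enumerate}[$a$)]
\item Over an algebraically closed field of characteristic zero, varieties of dimension at most 1 with equal classes in $\KZ$ are piecewise isomorphic \cite[Proposition 6]{LiSe}. Over such a field, Question \ref{Q} for a threefold thus reduces to the vanishing of $c(f)$.
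\item Over these fields, this vanishing is proved in \cite{LaSe} for complex threefolds with $h^{1,0}=h^{3,0}=0$, in \cite[Proposition 2.6]{LS1} for rationally connected threefolds, and in \cite[Theorem 1.1]{LS2} in general. The separation of horizontal and vertical divisors, which we use in Theorems \ref{positive genus} and \ref{four}, comes from \cite{LS2}.
\item For rationally connected threefolds over any field of characteristic zero, the exceptional divisors of genus at least 2 cancel \cite[Proposition 2.6]{LS1}.
\item The invariant $c$ vanishes on self-maps of surfaces over perfect fields \cite{LSZ}.
\end{enumerate}

\subsubsection{Components of dimension 2}

For $X=\PP^3$, the next statement is what \cite[Conjecture 1.6]{LS2} predicts over the fields under consideration.

\begin{prop}\label{vanishing}
If $k$ satisfies $(\ast)$, then $c(f)=0$ for every birational self-map $f$ of an integral threefold $X$.
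\end{prop}

\begin{proof}
By Theorem \ref{resolution}, we may assume that $X$ is smooth projective and that $f=q_2q_1^{-1}$, with $q_1,q_2\colon Z\to X$ as in Theorem \ref{positive genus}. That theorem matches the exceptional divisors of positive genus.

For $i=1,2$, the $G$-module $\operatorname{NS}(\bar Z)_\Q$ is the direct sum of $\operatorname{NS}(\bar X)_\Q$ and of the permutation module on the geometric components of the exceptional divisors of $q_i$. So the geometric components of the divisors of genus zero form two $G$-sets with the same character. These $G$-sets are isomorphic. If $k$ is not real closed, each such divisor is rational over its field of constants, and we are done.

Let $k$ be real closed, and let $C_0$ be the conic without $k$-points. There are three birational types in genus zero: $\PP^2_k$, $\PP^1\times C_0$ and $\PP^2_{\bar k}$. We know that the number of divisors of the third type, and the total number, do not depend on $i$. We need one more count.

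Let $\delta(X)$ be the absolute value of the determinant of the intersection pairing between divisors and $1$-cycles defined over $k$, both taken modulo numerical equivalence. By the blow-up formula for Chow groups, blowing up a center $T$ multiplies $\delta$ by the least positive degree of a zero-cycle on $T$. This factor is 2 if $T(k)=\emptyset$, and 1 otherwise. Also, $T(k)=\emptyset$ if and only if the function field of the exceptional divisor is not formally real.

Here $k$ has characteristic zero, so $q_i$ is a composite of towers and of their inverses, by the Weak Factorization Theorem \cite{AKMW,AT}. By the additivity of $c$, the number of exceptional divisors of $q_i$ whose function field is not formally real equals $\log_2(\delta(Z)/\delta(X))$. This does not depend on $i$. Hence neither does the number of divisors birational to $\PP^1\times C_0$.
\end{proof}

\subsection{Proof of Main Theorem}

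In the setting of the Main Theorem, $[X\setminus U]=[X\setminus V]$ in $K^{\le3}$. So it is a special case of the following cancellation statement.

\begin{theo}\label{main}
Assume that $k$ satisfies $(\ast)$. Two varieties $A,B$ of dimension at most 3 with the same class in $K^{\le3}$ are piecewise isomorphic.
\end{theo}

\begin{proof}
If an irreducible component of $A$ is birational to one of $B$, we can remove isomorphic non-empty open subsets from $A$ and $B$ and keep the hypothesis. By noetherian induction, we may assume that there is no such pair of components. We must then show that $A$ and $B$ are empty. Applying $\tp_3$ shows that they have dimension at most 2.

By Proposition \ref{vanishing} and Lemma \ref{extension}, the homomorphism $\tp_2$ extends to $K^{\le3}$. So $\tp_2(A)=\tp_2(B)$, and $A,B$ have dimension at most 1.

Let $C$ be a smooth projective curve of positive genus. By Theorem \ref{resolution} and Proposition \ref{curves}, $\lambda_C(\tc(f))=0$ for every birational self-map $f$ of a smooth projective threefold. So $\lambda_C$ extends to $K^{\le3}$ too, and $\lambda_C(A)=\lambda_C(B)$. Hence all one-dimensional components of $A$ and $B$ have genus zero.

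If $k$ is real closed, we also use the Larsen--Lunts measure. This homomorphism on $\KZ$ sends a smooth projective variety to its stable birational class, and it exists over every field of characteristic zero \cite{LL,Bit}. The conic $C_0$ is stably birational neither to $\operatorname{Spec}k$ nor to $\operatorname{Spec}\bar k$. So the coefficient of $C_0$ in the measure of $A$ or $B$ counts the components birational to $C_0$. These two numbers agree, so they are zero.

In all cases, every component of $A$ and $B$ is now a closed point, or is birational to the projective line over a finite extension of $k$. Its birational class is determined by its dimension and by the $G$-set of its geometric components. If $A$ or $B$ were non-empty, Lemma \ref{components} would therefore give birational components of $A$ and $B$ of maximal dimension. This has been excluded.
\end{proof}

\begin{coro}
Let $\mathcal X$ be a separated scheme of finite type over $\Z$, of Krull dimension at most 3. Then isomorphic open subschemes of $\mathcal X$ have piecewise isomorphic complements.
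\end{coro}

\begin{proof}
Over $\Q$, the invariant $\tc$ vanishes on self-maps of integral curves. It vanishes on self-maps of integral surfaces by Proposition \ref{surfaces}, applied to the field of constants. By Lemma \ref{extension}, $\tp_0$ and $\tp_1$ extend to $K^{\le2}$. Since $\dim\mathcal X_\Q\le2$, the reduction used in the previous proof shows that the two complements are piecewise isomorphic over $\Q$. This piecewise isomorphism spreads out over some $\Z[1/N]$. We apply Theorem \ref{main} to the fibers at the primes dividing $N$.
\end{proof}

\subsection{Fourfolds}

In this paragraph, $k$ is algebraically closed of characteristic zero. For an integral variety $Y$, let $r(Y)$ be the birational class of the base of the MRC fibration of a smooth projective model of $Y$. We extend $r$ by linearity. By \cite{GHS}, this base is not uniruled, and $r(Y)=r(Y')$ whenever there is a dominant map $Y\dasharrow Y'$ with rationally connected general fibers.

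\begin{theo}\label{four}
Let $X$ be an integral fourfold, and let $f\colon U\to V$ be an isomorphism between dense open subvarieties of $X$. Then $X\setminus U$ and $X\setminus V$ are piecewise isomorphic if and only if $c(f)=0$. This holds in each of the following cases:
\begin{enumerate}[a\emph{)}]
\item $\dim(X\setminus U)\le2$;
\item $\dim r(X)\ge2$, for instance if a smooth projective model of $X$ has $h^{i,0}\ne0$ for some $i\ge2$.
\end{enumerate}
\end{theo}

\begin{proof}
If the complements are piecewise isomorphic, then $c(f)=0$. For the converse, we show that the weaker condition $r(c(f))=0$ implies $\tc(f)=0$ in $K^{\le3}$. Theorem \ref{main} then applies. From now on we may replace $X$ by a smooth projective model, since $\tc(f)$ does not change.

The blow-up of a center $T$ of codimension $e$ has invariant $\tc=-\LL[\PP^{e-2}\times T]$, and $\PP^{e-2}\times T$ is a surface. So weak factorization gives smooth projective surfaces $S_i$ and signs such that
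$$
\tc(f)=\LL\sum\pm[S_i],\qquad r(c(f))=\sum\pm r(S_i).
$$
A surface $S$ is birational to $r(S)\times\PP^{2-\dim r(S)}$. Hence, if $r(c(f))=0$, the $S_i$ can be grouped in birational pairs with opposite signs. Birational smooth projective surfaces differ by a multiple of $\LL$ in $K^{\le2}$. So $\tc(f)=m\LL^2$ for some integer $m$. The image of $\tc(f)$ in $\KZ$ is zero, so $m=0$ by Lemma \ref{components}.

In case $a$), Lemma \ref{components} shows that both of the original complements have dimension at most 2, so $c(f)=0$.\\

Consider case $b$). The condition on $h^{i,0}$ is sufficient because regular forms descend to the base of the MRC fibration. We may assume that this fibration is a morphism $\pi\colon X\to B$ onto a smooth projective variety. Write $f=q_2q_1^{-1}$, with $q_1,q_2\colon Z\to X$ birational morphisms and $Z$ smooth projective. We must show that $r(c(q_1))=r(c(q_2))$.

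The subfield $F=k(B)$ of $k(X)$ is canonical. Call a prime divisor $E$ of $X$ \emph{vertical} if $\operatorname{ord}_E$ is non-trivial on $F$. Say that $E$ \emph{lies over} a persistent divisor $D$ of $B$ if $\operatorname{ord}_E|_F$ is a positive multiple of $\operatorname{ord}_D$. Set
$$
\mathcal N(X)=\sum_{D\text{ persistent}}\Bigl(-r(D)+\sum_{E\text{ over }D}r(E)\Bigr)+\sum_{\text{other vertical }E}r(E).
$$
This sum is finite. Indeed, by Lemma \ref{persistent}, there is a dense open subset $B^\circ$ of $B$ that meets only persistent divisors and over which $\pi$ is smooth with rationally connected fibers. If $D$ meets $B^\circ$, a single $E$ lies over it and $r(E)=r(D)$. All the remaining vertical divisors lie in $\pi^{-1}(B\setminus B^\circ)$.

Persistence is a property of valuations of $F$, so $\mathcal N(X)$ depends only on $X$. We define $\mathcal N(Z)$ in the same way. For $i=1,2$, the sum of the $r(E)$ over the vertical exceptional divisors of $q_i$ is $\mathcal N(Z)-\mathcal N(X)$.

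The other exceptional divisors are those of the morphisms induced on the generic fibers. There are none if $\dim B\ge3$. If $\dim B=2$, Proposition \ref{surfaces} matches them birationally. Hence $r(c(q_1))=r(c(q_2))$.
\end{proof}

\section{Examples}
\label{EXPLE}

The first example shows a phenomenon specific to positive characteristic. The other two come from the work of Lin and Shinder, and show the limits of our statements.

\begin{exam}
Let $k$ be algebraically closed of characteristic 3. Let $B$ be a smooth projective curve of positive genus, let $F=k(B)$, and pick $t\in F\setminus F^3$. Squaring in the field $L=F(t^{1/3})$ defines a birational self-map of $\PP^2\times B$:
$$
[x:y:z]\dashrightarrow[x^2-tyz:tz^2-xy:y^2-xz].
$$
It is an involution, because cubes lie in $F$. It contracts the surface $x^3+ty^3+t^2z^3=0$, which is birational to $\PP^1\times B'$ with $k(B')=L$. The curves $B$ and $B'$ are in general not isomorphic, although $B'\to B$ induces an isomorphism on $\ell$-adic cohomology. In Proposition \ref{surfaces}, such centers are detected by the group $N(S)^\vee/N(S)$.
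\end{exam}

\begin{exam}\label{quintic}
Let $F$ be a number field, or the function field of a curve over a finite or algebraically closed field. By \cite[\S3.3]{LS1}, there is a birational self-map $f$ of $\PP^3_F$ with
$$
c(f)=[\PP^1\times C]-[\PP^1\times C'],
$$
where $C$ and $C'=\operatorname{Pic}^2_{C/F}$ are non-isomorphic curves of genus one. So the Main Theorem fails over $\Q$. For the same reason, partners cannot be replaced by isomorphic curves in Theorem \ref{positive genus}.
\end{exam}

\begin{exam}
In characteristic zero, $c$ is non-zero on the birational self-maps of $\PP^3\times B$, for every geometrically integral curve $B$ \cite[Theorem 1.2]{LS2}. For $\PP^4_{\mathbb{C}}$ this goes back to \cite{HL,LS1}. So the bound $\dim r(X)\ge2$ in Theorem \ref{four} cannot be lowered.

Now let $k$ be finite or algebraically closed, of any characteristic. Choose a geometrically connected smooth projective curve $B$ of genus 3 with no non-trivial automorphism \cite{Poo}, and take $f$ as in Example \ref{quintic} over $F=k(B)$. Spread $f$ out to $\PP^3\times B^\circ$, where $B^\circ\subset B$ is an open subset so small that all divisors contributing to $c$ dominate it.

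The product of $\PP^1$ and a curve of genus one does not dominate a curve of genus 3. So any $k$-isomorphism between the function fields of $\PP^1\times C$ and $\PP^1\times C'$ preserves $F$. It is then the identity on $F$, and gives $C\cong C'$, which is false. Hence the invariant $c$ of the resulting map of fourfolds over $k$ is non-zero. Thus the Main Theorem fails in dimension 4 over each of the fields in its statement.
\end{exam}

\section{Further comments}
\label{COM}

\subsection{Other fields}
Over a general perfect field, Theorem \ref{positive genus} says nothing about the exceptional divisors of genus zero. Our treatment of them uses that a finite $G$-set is determined by its character, which fails for most Galois groups. We have not been able to decide whether these divisors cancel for every threefold over every perfect field.

\subsection{The question of Larsen and Lunts for surfaces}
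The examples in $\PP^4_{\mathbb{C}}$ give complex threefolds with equal classes in $K_0(\mathrm{Var}_{\mathbb{C}})$ that are not piecewise isomorphic. So $K^{\le3}$ cannot be replaced by $\KZ$ in Theorem \ref{main}. We do not settle whether this replacement is possible for surfaces. Theorem \ref{four} treats complex surfaces that arise as complements of isomorphic open subsets of an integral fourfold. In higher ambient dimension, $H^3$ is far from the middle cohomology, and we have no substitute for the form used in \S\ref{JI}.

\begin{thebibliography}{99}

\bibitem{Abh}
S.~S. Abhyankar.
\newblock {\em Resolution of singularities of embedded algebraic surfaces}.
\newblock Springer, Berlin, second edition, 1998.

\bibitem{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk.
\newblock Torification and factorization of birational maps.
\newblock {\em J. Amer. Math. Soc.}, 15:531--572, 2002.

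\bibitem{AT}
D.~Abramovich and M.~Temkin.
\newblock Functorial factorization of birational maps for qe schemes in characteristic 0.
\newblock {\em Algebra Number Theory}, 13:379--424, 2019.

\bibitem{BW}
O.~Benoist and O.~Wittenberg.
\newblock The Clemens--Griffiths method over non-closed fields.
\newblock {\em Algebr. Geom.}, 7:696--721, 2020.

\bibitem{Bit}
F.~Bittner.
\newblock The universal Euler characteristic for varieties of characteristic zero.
\newblock {\em Compos. Math.}, 140:1011--1032, 2004.

\bibitem{Bor}
L.~Borisov.
\newblock The class of the affine line is a zero divisor in the Grothendieck ring.
\newblock {\em J. Algebraic Geom.}, 27:203--209, 2018.

\bibitem{BDPP}
S.~Boucksom, J.-P. Demailly, M.~P\u{a}un, and T.~Peternell.
\newblock The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension.
\newblock {\em J. Algebraic Geom.}, 22:201--248, 2013.

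\bibitem{CG}
C.~H. Clemens and P.~A. Griffiths.
\newblock The intermediate Jacobian of the cubic threefold.
\newblock {\em Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
\newblock La $R$-\'equivalence sur les tores.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 10:175--229, 1977.

\bibitem{CP}
V.~Cossart and O.~Piltant.
\newblock Resolution of singularities of threefolds in positive characteristic, I and II.
\newblock {\em J. Algebra}, 320:1051--1082, 2008, and 321:1836--1976, 2009.

\bibitem{Das}
O.~Das.
\newblock Finiteness of log minimal models and nef curves on $3$-folds in characteristic $p>5$.
\newblock {\em Nagoya Math. J.}, 239:76--109, 2020. arXiv:1711.10901.

\bibitem{GHS}
T.~Graber, J.~Harris, and J.~Starr.
\newblock Families of rationally connected varieties.
\newblock {\em J. Amer. Math. Soc.}, 16:57--67, 2003.

\bibitem{Gromov}
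M.~Gromov.
\newblock Endomorphisms of symbolic algebraic varieties.
\newblock {\em J. Eur. Math. Soc.}, 1:109--197, 1999.

\bibitem{HL}
B.~Hassett and K.-W. Lai.
\newblock Cremona transformations and derived equivalences of K3 surfaces.
\newblock {\em Compos. Math.}, 154:1508--1533, 2018.

\bibitem{LaSe}
S.~Lamy and J.~Sebag.
\newblock Birational self-maps and piecewise algebraic geometry.
\newblock {\em J. Math. Sci. Univ. Tokyo}, 19:325--357, 2012.

\bibitem{LL}
M.~Larsen and V.~A. Lunts.
\newblock Motivic measures and stable birational geometry.
\newblock {\em Mosc. Math. J.}, 3:85--95, 2003.

\bibitem{LS1}
H.-Y. Lin and E.~Shinder.
\newblock Motivic invariants of birational maps.
\newblock {\em Ann. of Math. (2)}, 199:445--478, 2024.

\bibitem{LS2}
H.-Y. Lin and E.~Shinder.
\newblock Unboundedness for motivic invariants of birational automorphisms.
\newblock arXiv:2510.00290, 2025.

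\bibitem{LSZ}
H.-Y. Lin, E.~Shinder, and S.~Zimmermann.
\newblock Factorization centers in dimension 2 and the Grothendieck ring of varieties.
\newblock {\em Algebr. Geom.}, 10:666--693, 2023.

\bibitem{LiSe}
Q.~Liu and J.~Sebag.
\newblock The Grothendieck ring of varieties and piecewise isomorphisms.
\newblock {\em Math. Z.}, 265:321--342, 2010.

\bibitem{Murre}
J.~P. Murre.
\newblock Reduction of the proof of the non-rationality of a non-singular cubic threefold to a result of Mumford.
\newblock {\em Compositio Math.}, 27:63--82, 1973.

\bibitem{Nak}
N.~Nakayama.
\newblock {\em Zariski-decomposition and abundance}, volume~14 of {\em MSJ Memoirs}.
\newblock Mathematical Society of Japan, Tokyo, 2004.

\bibitem{OM}
O.~T. O'Meara.
\newblock {\em Introduction to quadratic forms}.
\newblock Springer, Berlin, 1963.

\bibitem{Poo}
B.~Poonen.
\newblock Varieties without extra automorphisms. I. Curves.
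\newblock {\em Math. Res. Lett.}, 7:67--76, 2000.

\bibitem{Serre}
J.-P. Serre.
\newblock Appendix to K.~Lauter, Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields.
\newblock {\em J. Algebraic Geom.}, 10:19--36, 2001.

\bibitem{Stacks}
The Stacks Project Authors.
\newblock {\em The Stacks Project}.
\newblock \url{https://stacks.math.columbia.edu}.

\bibitem{Zak}
I.~Zakharevich.
\newblock The annihilator of the Lefschetz motive.
\newblock {\em Duke Math. J.}, 166:1989--2022, 2017.

\end{thebibliography}

\end{document}
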